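\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\SetKwProg{Procedure}{Procedure}{}{}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\OPT}{\mathrm{opt}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Alg}{\textsc{Alg}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}

\title{Nearly Optimal Average Sensitivity of Dynamic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Average sensitivity measures how far the output of an algorithm moves when a random input element is deleted.
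Kumabe and Yoshida [SODA'22] reduced many dynamic programs to the maximum weight chain (MWC) problem in a transitive directed acyclic graph $G=(V,E,w)$.
They gave a $(1-\delta)$-approximation algorithm with average sensitivity $O(K\delta^{-1}\log^3|V|)$, where each vertex depends on at most $K$ of the $n$ input elements, and a lower bound of $\Omega(\delta^{-1})$.

We show that the right exponent of the logarithm is two.
We give a polynomial-time $(1-\delta)$-approximation algorithm with average sensitivity $O(K\delta^{-1}\log|V|\log n\,(\log\log n)^4)$.
We also prove that every $(1-\delta)$-approximation algorithm, whatever its running time, has average sensitivity $\Omega(K\delta^{-1}\log|V|\log n)$ on some instance, provided that $\delta$ is below an absolute constant and $n$ is at least a fixed polynomial in $K\delta^{-1}\log|V|$.
The upper bound improves the guarantees for longest increasing, common and palindromic subsequences, interval scheduling, and RNA folding.
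\end{abstract}

\section{Introduction}

Dynamic programming (DP) is often run again on data that have changed only slightly, and one would like the answer to change only slightly too.
An optimal solution, however, can change completely when one element is removed.
Varma and Yoshida~\cite{VY21} introduced \emph{average sensitivity} to quantify this effect.
Kumabe and Yoshida~\cite{KY22} showed that many DPs can be stabilized at a small loss in the objective, by reducing all of them to one problem.

A directed acyclic graph (DAG) $G=(V,E,w)$ with vertex weights $w\ge0$ is \emph{transitive} if $E$ is a strict partial order.
The \emph{maximum weight chain} (MWC) problem asks for a chain of this order with the largest total weight.
When $G$ encodes a DP on $n$ input elements, deleting the $i$-th element removes a set $S_i\subseteq V$.
The average sensitivity of a randomized algorithm $\Alg$ with respect to the list $S_1,\dots,S_n$ is
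\[
 \frac1n\sum_{i=1}^n\EM\bigl(\Alg(G),\Alg(G-S_i)\bigr),
\]
where the earth mover's distance $\EM$ is the minimum of $\E|C\triangle C'|$ over all couplings of the two outputs $C$ and $C'$.
The algorithm is not told the sets $S_i$, and approximation ratios refer to the expected weight.

The main theorem of~\cite{KY22} concerns antichains $S_1,\dots,S_n$ that cover every vertex at least once and at most $K$ times.
It gives a polynomial-time $(1-\delta)$-approximation algorithm with average sensitivity $O(K\delta^{-1}\log^3|V|)$.
The accompanying lower bound is $\Omega(\delta^{-1})$, which leaves open whether the size of the graph has to appear at all.

\subsection{Our Contributions}

We determine the optimal average sensitivity up to a factor of $(\log\log n)^4$.
Logarithms in asymptotic bounds are read as being at least $1$.
Operations on reals, including $\exp$, $\ln$ and sampling, have unit cost.

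\subsubsection{Maximum Weight Chain}

The \emph{height} of $G$ is the largest number of vertices in a chain.

\begin{theorem}\label{thm:upper}
For any $\delta\in(0,1)$, there is a polynomial-time randomized $(1-\delta)$-approximation algorithm for the MWC problem with the following guarantee.
If $G$ has height $h$ and every vertex lies in at most $K$ of the sets $S_1,\dots,S_n\subseteq V$, then the average sensitivity is
\[
 O\Bigl(\frac hn\cdot K\delta^{-1}\log|V|\,\log h\,(\log\log h)^4\Bigr).
\]
\end{theorem}

The sets need not be antichains.
If they are antichains covering $V$, as in~\cite{KY22}, then $h\le\min\{n,|V|\}$.
The bound is then $O(K\delta^{-1}\log|V|\log n\,(\log\log n)^4)$, and it is also $O(K\delta^{-1}\log^2|V|\,(\log\log|V|)^4)$.
Our second theorem shows that the four factors $K$, $\delta^{-1}$, $\log|V|$ and $\log n$ are needed simultaneously.

\begin{theorem}\label{thm:lower}
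Let $0<\delta\le1/144$, and let $K\ge1$, $\nu\ge2$ and $n$ be integers with $\nu\ge n\ge(K\delta^{-1}\log_2\nu)^8$.
For every randomized $(1-\delta)$-approximation algorithm for the MWC problem, there are a weighted transitive DAG with at most $\nu$ vertices and a list of at most $n$ antichains, covering every vertex at least once and at most $K$ times, on which the average sensitivity is
\[
 \Omega(K\delta^{-1}\log\nu\,\log n).
\]
\end{theorem}

Taking $n=\nu$, the optimal bound in terms of the number of vertices is $K\delta^{-1}\log^{2+o(1)}|V|$.
We have not been able to remove the factor $(\log\log n)^4$ between the two theorems.

\subsubsection{Applications}

Theorem~\ref{thm:upper} can be combined with the reductions of~\cite{KY22}.
For the longest increasing subsequence, interval scheduling and longest palindromic subsequence problems, the average sensitivity falls from $O(\delta^{-1}\log^3n)$ to $\delta^{-1}\log^{2+o(1)}n$.
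For RNA folding it falls from $O(\delta^{-1}\log^7n)$ to $\delta^{-1}\log^{4+o(1)}n$.
Section~\ref{sec:applications} gives the precise statements.
Theorem~\ref{thm:lower} is about general MWC instances, and we do not claim it for these special cases.

\subsection{Related Work}

The closest work is~\cite{KY22}.
From it we take the recursion on pivots chosen by the exponential mechanism~\cite{MT07}, and the device of sampling instance-dependent parameters from intervals.
Kumabe and Yoshida later obtained average sensitivity $O(\delta^{-1}\log\delta^{-1})$ for the knapsack problem~\cite{KY22k}.

Lipschitz continuity is the analogous notion for changes of weights.
Kumabe and Yoshida~\cite{KY23} gave a $(1+\delta)$-approximation for shortest paths with Lipschitz constant $O(\delta^{-1}\log^3n)$.
Like that work, we subdivide weights into unit steps.
Gima, Kumabe and Yoshida~\cite{GKY25} applied the exponential mechanism along a balanced tree decomposition and obtained a Lipschitz constant with essentially two logarithms for graphs of bounded treewidth.
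There each node of the DP has a bounded number of states, whereas for MWC this number is what causes the third logarithm.
Polynomial sensitivity lower bounds are known for constraint satisfaction and related problems~\cite{FY24,FHY26}.
They rely on techniques from probabilistically checkable proofs, which we do not use.

Three further ingredients have earlier sources.
Gibbs distributions with one temperature per scale, and their variational principle, are studied by Asadi and Abbe~\cite{AA20}.
Our rule for choosing the temperature is modeled on the region growing of Seymour~\cite{Sey95} and of Even, Naor, Rao and Schieber~\cite{ENRS00}.
The order in our lower bound is a variant of the recursive diamond graph used in metric embeddings~\cite{GNRS04}.

\subsection{Technical Overview}

\paragraph{Upper bound.}
The three logarithms in~\cite{KY22} have different origins.
One is the depth of the recursion, and one comes from sharing the error $\delta$ among its levels.
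The third is the entropy $\log|V|$ of a pivot, which is paid at every level.
We want to pay this entropy only once.

We view a chain as a walk through states over time.
Our potential is, roughly, the logarithm of the number of states that lie on a nearly optimal walk at a given time, summed over all times.
It essentially never increases as pivots are fixed.
Sensitivity is caused by sampling at a low temperature, so we would like to use a low temperature only when the potential falls.

The difficulty is that, after one carefully chosen pivot, the subproblems may still reach just as many states through cheap detours.
We therefore fix $q$ levels of pivots at once, using a multiscale Gibbs distribution, and we raise its temperature until the expected loss is about to jump.
A jump certifies that the potential falls.
Indeed, suppose that the short blocks left at the end still had many nearly optimal states.
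Then a hotter sampler with slightly fewer levels could collect all the available entropy by detours inside those blocks, and it would have no reason to give up more weight.
This argument compares samplers with $q$ and $q+c$ levels, so we draw $q$ from a geometric distribution, which hardly notices the shift.
The potential appears only in the analysis.
The scores used to sample pivots can only decrease under deletions, and this lets us handle the deletion of heavy vertices.

\paragraph{Lower bound.}
Our instance has $D=\Theta(\log n)$ nested levels of choices.
Every choice carries a random bias of order $\delta/D$, expressed through the density of heavy vertices that are present.
A $(1-\delta)$-approximation has to follow these biases on a constant fraction of the levels, and following one level costs $D/\delta$ in sensitivity.
We detect the responses at different levels on disjoint parts of the output, so that they add up to $D^2/\delta$.
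Running $k=\Theta(\log|V|/D)$ copies of the choices on one chain multiplies this by $k$.

\subsection{Organization}

Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.
Section~\ref{sec:applications} derives the applications.

\section{Stable-on-average Algorithm for the Maximum Weight Chain Problem}\label{sec:upper}

We first reduce MWC to a problem on walks (Section~\ref{subsec:reduction}).
We then describe an algorithm for that problem (Section~\ref{subsec:algorithm}) and analyze its error and sensitivity (Sections~\ref{subsec:approx} and~\ref{subsec:sensitivity}).
The main estimate, Lemma~\ref{lem:key}, is proved in Section~\ref{subsec:key}.

\subsection{Reduction to a Walk Problem}\label{subsec:reduction}

In the \emph{walk problem}, we are given integers $N\ge d\ge3$ and a digraph $\Gamma$ with at most $N$ vertices, which we call \emph{states}.
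Loops are allowed, and the arcs have weights in $[0,1]$.
We look for a heaviest walk $X=(X_0,\dots,X_d)$ from a given initial state to a given final state, and we assume that such a walk exists.
The distance between walks $X$ and $X'$ is the number of times $t$ with $X_t\ne X'_t$.
For random walks, $\EM$ refers to this distance.

Given sets of states $Z_1,\dots,Z_n$, let $w_i(X)$ be the total weight of the steps of $X$ that end in $Z_i$.
We call the sets \emph{$K$-removable} if none contains the initial or final state, every state lies in at most $K$ of them, and the following holds.
\begin{itemize}
\item[(R)] If neither end of a walk $X$ is in $Z_i$, then $\Gamma-Z_i$ has a walk with the same ends, the same number of steps, and weight at least $w(X)-w_i(X)$.
\end{itemize}
Note that $\sum_iw_i(X)\le K\ell$ for a walk with $\ell$ steps.

\begin{theorem}\label{thm:walk}
For any $\epsilon\in(0,1]$, there is an algorithm $\textsc{Walk}$ for the walk problem that runs in time polynomial in $N$ and whose expected weight is at least the optimum minus $\epsilon d$.
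For all $K$-removable sets $Z_1,\dots,Z_n$, and with the same $N,d,\epsilon$ in all runs,
\[
 \sum_{i=1}^n\EM\bigl(\textsc{Walk}(\Gamma),\textsc{Walk}(\Gamma-Z_i)\bigr)=O\bigl(Kd\epsilon^{-1}\log N\log d\,(\log\log d)^4\bigr).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $W$ be the maximum weight of a chain.
If $W=0$, we return the empty chain.
Otherwise we sample $\hat W\in[W,2W]$, $\hat h\in[h,2h]$ and $\hat\nu\in[|V|,2|V|]$ uniformly and independently, and set
\[
 d=\lceil2\hat h\rceil+1,\qquad N=\lceil\hat\nu+2\rceil d,\qquad \tilde w(v)=\hat h\,w(v)/\hat W,\qquad b(v)=\lfloor\tilde w(v)\rfloor+1.
\]
Add to $G$ a least vertex $\bot$ and a greatest vertex $\top$, both of weight zero.
The states of $\Gamma$ are the pairs $(v,k)$ with $0\le k<b(v)$.
There are at most $N$ of them, since $b(v)\le d$.
The arcs are
\[
 (u,0)\to(v,b(v)-1)\ \text{ for }(u,v)\in E,\qquad (v,k)\to(v,k-1)\ \text{ for }k\ge1,
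\]
each of weight $\tilde w(v)/b(v)$, together with a loop of weight zero at each $(v,0)$.
The initial and final states are $(\bot,0)$ and $(\top,0)$.
We run $\textsc{Walk}$ with $\epsilon=\delta/8$ and return the vertices of $V$ that the walk visits.

A walk from $(\bot,0)$ to $(\top,0)$ visits a chain $C$ and has weight $\tilde w(C)$.
Every chain $C\subseteq V$ arises from a $d$-step walk, because $\sum_{v\in C}b(v)\le\hat h+h\le d-1$.
The optimum of the walk problem is thus $\hat hW/\hat W\ge\hat h/2\ge d/8$, and the approximation ratio is $1-\delta$.

Let $Z_i$ consist of the states of the vertices in $S_i$.
To verify (R), consider a maximal run of states of $Z_i$ in a walk.
It is preceded by a state $(u,0)$ and followed by a state $(v,b(v)-1)$, and $(u,v)\in E$ by transitivity.
Replacing the run by loops at $(u,0)$ loses only the weight of the steps that ended in $Z_i$.
Hence the sets $Z_i$ are $K$-removable.
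For the same values of $\hat W,\hat h,\hat\nu$, the digraph built from $G-S_i$ is $\Gamma-Z_i$.
The symmetric difference of two output chains is at most twice the distance of the walks.
Since $d=O(h)$ and $\log N=O(\log|V|)$, Theorem~\ref{thm:walk} gives the claimed bound whenever the sampled values agree.

For $0\le B'\le B$, the uniform distributions on $[B,2B]$ and $[B',2B']$ are at total variation distance at most $2(B-B')/B$.
If $B$ is one of $W,h,|V|$ and $B^i$ is its value in $G-S_i$, then $\sum_i(B-B^i)\le KB$.
For $W$ and $h$, this follows by removing $S_i$ from one fixed optimal or longest chain.
We can therefore couple the sampled values so that the probabilities of disagreement sum to at most $6K$ over all $i$.
A disagreement costs at most $2h$, so these events add $O(Kh/n)$ to the average sensitivity.
\end{proof}

\subsection{Algorithm Description and Basic Properties}\label{subsec:algorithm}

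A \emph{block} $J$ consists of an interval of times of length $\ell_J\ge1$ and a state at each end, such that some $\ell_J$-step walk joins these states.
Let $\OPT(J)$ be the largest weight of such a walk.
A state $u$ is \emph{feasible} at an interior time $t$ of $J$ if one of these walks has $X_t=u$.
It then splits $J$ into blocks $J_u^-$ and $J_u^+$.
Sums over $u$ always range over feasible states.
A \emph{skeleton} $\Pi$ of a block $I$ is a division of $I$ into consecutive blocks with matching end states, and
\[
 \loss(\Pi)=\OPT(I)-\sum_{J\in\Pi}\OPT(J)\ge0.
\]

\paragraph{Sampling a skeleton.}
Let $I$ be a block of length $\ell\ge2$, and let $j=\lceil\log_2\ell\rceil$.
The sampler has three parameters: a \emph{temperature} $\tau>0$, an integer \emph{horizon} $q\ge1$, and a \emph{shift} $\sigma\in\{0,\dots,2^j-1\}$.
The rank $\rk(t)$ of a time $t$ is the largest $r\le j$ such that $2^r$ divides $t-\sigma$.
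Let $\cT$ be the set of interior times of $I$ of rank at least $j-q$, and put $T_t=\tau2^{\rk(t)}$.
For uniform $\sigma$ and every interior time $t$,
\begin{equation}\label{eq:kappa}
 \E_\sigma\bigl[T_t\mathbf 1_{t\in\cT}\bigr]=\tau\kappa_q,\qquad\text{where }\kappa_q=1+\min\{q,j\}/2.
\end{equation}

We split $I$ recursively, and call the blocks that can arise \emph{nodes}.
A node whose interior misses $\cT$ is a \emph{leaf}.
Any other node $J$ has a unique interior time $t$ of largest rank, called its \emph{pivot time}, and is split there.
Uniqueness holds because two times of rank $r<j$ have a time of larger rank between them, and two times of rank $j$ are at least $\ell$ apart.
Ranks decrease along the recursion, so it has at most $q+1$ levels of pivots.
Leaves have length at most $\max\{1,2^{j-q}\}$, which is less than $\ell$.

Let $\cT_J$ be the part of $\cT$ in the interior of $J$, and let $U(J)=\sum_{s\in\cT_J}T_s$.
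If the pivot time $t$ has rank $r$, then the interior of $J$ lies strictly between $t-2^r$ and $t+2^r$.
It therefore contains at most $2^{r-r'}$ times of each rank $r'\le r$, and
\begin{equation}\label{eq:grid}
 \ell_J\le2T_t/\tau,\qquad U(J)\le(\min\{q,j\}+1)\,T_t,\qquad T_t\le2\tau\ell.
\end{equation}

Define the \emph{free energy} by $F(J)=\OPT(J)$ at a leaf, and otherwise by
\[
 F(J)=T_t\ln\sum_u\exp\Bigl(\frac{F(J_u^-)+F(J_u^+)}{T_t}\Bigr).
\]
At a node $J$, the sampler chooses the pivot $u$ with probability
\[
 p_J(u)=\exp\Bigl(\frac{F(J_u^-)+F(J_u^+)-F(J)}{T_t}\Bigr)
\]
and continues independently in $J_u^-$ and $J_u^+$.
The resulting leaves form a skeleton.
Filling each leaf with a fixed optimal walk gives a random walk, which we call the \emph{canonical walk}.
The canonical walk of any node is defined in the same way.

We write $H$ for entropy in nats.
We will use the Gibbs variational principle: for reals $f(u)$, a number $T>0$ and a random state $\mathbf u$,
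\begin{equation}\label{eq:gibbs}
 \E f(\mathbf u)+T\,H(\mathbf u)\le T\ln\sum_ue^{f(u)/T},
\end{equation}
with equality when $\Pr[\mathbf u=u]$ is proportional to $e^{f(u)/T}$.

\begin{lemma}\label{lem:variational}
Let $J$ be a node.
For $s\in\cT_J$, let $\mathrm{anc}(s)$ be the set of times in $\cT_J$ that lie above $s$ in the recursion tree.
Every random walk $X$ through $J$ satisfies
\[
 F(J)\ge\E w(X)+\sum_{s\in\cT_J}T_s\,H(X_s\mid X_{\mathrm{anc}(s)}),
\]
with equality for the canonical walk.
In particular, $F(J)\ge\OPT(J)$, and the canonical walk satisfies $F(J)-\E w(X)\le U(J)\ln N$.
\end{lemma}
\begin{proof}
The claim is clear at a leaf.
At a node with pivot time $t$, condition on $X_t=u$ and apply the induction hypothesis to the two halves of $X$.
Then apply~\eqref{eq:gibbs} with $f(u)=F(J_u^-)+F(J_u^+)$.
For the canonical walk, each of these steps is an equality.
\end{proof}

\paragraph{Choosing the temperature.}
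Fix the parameters
\begin{gather*}
 D=\lceil\log_2d\rceil+2,\qquad L=\lceil\log_2D\rceil,\qquad M=4L,\qquad c=10L,\qquad Q=16c(M+2),\\
 R=1+\frac DQ,\qquad \eta=\frac{\epsilon}{(M+2)R},\qquad \tau_m=2^{m-M}\frac{\epsilon}{\ln N}\quad(0\le m\le M+1).
\end{gather*}
Since $D\ge4$, we have $L\ge2$, $M+2\le D^2$, $R\le D$, and $\kappa_q\le j+1\le D$.
Moreover $Q=O(L^2)$, $QR=O(D)$ and $D=O(\ln N)$.

From now on, a random horizon is geometric with mean $Q$, that is, $\Pr[q=k]=Q^{-1}(1-Q^{-1})^{k-1}$ for $k\ge1$.
A random shift is uniform and independent of it.
For a block $I$, let $\bar F_m$ be the expectation of $F(I)$, and let $\Lambda_m$ be the expected loss of the sampled skeleton, at temperature $\tau_m$ with random horizon and shift.
For $0\le m\le M$, put
\[
 Y_m=\bar F_{m+1}-2\bar F_m+\OPT(I).
\]
The quantity $Y_m$ is a stable substitute for $\Lambda_m$.

The algorithm $\textsc{Walk}$ calls the procedure $\textsc{Rec}$ of Algorithm~\ref{alg:main} on the block formed by the whole instance.
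A call on a block of length at least two is a \emph{round}.
Every round fixes the state at some new time, so there are fewer than $d$ rounds.
All horizons $q\ge j$ give the same set $\cT$, so each $\bar F_m$ is a weighted average of polynomially many free energies.
Each of these is computed by a DP over pairs of end states.
The running time is therefore polynomial.

\begin{algorithm}[t]
\caption{Stable algorithm for the walk problem}\label{alg:main}
\Procedure{\textsc{Rec}$(I)$}{
 Let $\ell$ be the length of $I$\;
 \lIf{$\ell=1$}{\Return the arc joining the end states of $I$}
 Sample $\zeta$ uniformly from $[1,2]$, and set $m\gets0$\;
 \lWhile{$m<M$ and $Y_{m+1}\le(m+1+\zeta)\eta\ell$}{$m\gets m+1$}
 Sample a horizon $q$ and a shift $\sigma$\;
 Sample a skeleton $\Pi$ of $I$ with parameters $(\tau_m,q,\sigma)$\;
 \Return the concatenation of $\textsc{Rec}(J)$ over $J\in\Pi$\;
}
\end{algorithm}

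\begin{lemma}\label{lem:rounds}
We have $\E\sum_{\mathrm{rounds}}\ell\le Rd$.
\end{lemma}
\begin{proof}
Fix one of the $d$ steps of the walk, and let $q_1,q_2,\dots$ be the horizons of the successive rounds whose blocks contain it.
A round with horizon $q$ either reduces $\lceil\log_2\ell\rceil$ by at least $q$ or reduces it to zero.
Hence a $k$-th such round exists only if $q_1+\dots+q_{k-1}<D$.
The partial sums of independent geometric variables hit each positive integer with probability $1/Q$.
The expected number of these rounds is thus at most $1+D/Q$.
\end{proof}

\begin{lemma}\label{lem:stop}
The index $m$ chosen in a round satisfies $\Lambda_m\le(M+2)\eta\ell$.
If $m<M$, then also $\Lambda_{m+2}\ge\Lambda_m+\eta\ell$.
\end{lemma}
\begin{proof}
Let $A_k$ be the expectation, over $q$ and $\sigma$, of $\sum_{s\in\cT}2^{\rk(s)}H(X_s\mid X_{\mathrm{anc}(s)})$ for the canonical walk at temperature $\tau_k$.
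Lemma~\ref{lem:variational} gives
\[
 \bar F_{k'}-\OPT(I)\ge\tau_{k'}A_k-\Lambda_k
\]
for all $k,k'$, with equality if $k=k'$.
Write $Y_k=(\bar F_{k+1}-\OPT(I))-2(\bar F_k-\OPT(I))$, and recall that $\tau_{k+1}=2\tau_k$.
Using the walk at $\tau_k$ in both terms gives $Y_k\ge\Lambda_k$.
Using the walk at $\tau_{k+1}$ in both terms gives $Y_k\le\Lambda_{k+1}$.

By Lemma~\ref{lem:variational} and~\eqref{eq:kappa}, $\Lambda_0\le\tau_0D\ell\ln N\le\epsilon\ell/D^3\le\eta\ell$.
If the chosen $m$ is positive, the last successful test gives $\Lambda_m\le Y_m\le(m+\zeta)\eta\ell$.
So in either case $\Lambda_m\le(m+\zeta)\eta\ell\le(M+2)\eta\ell$.
If $m<M$, the next test failed, and $\Lambda_{m+2}\ge Y_{m+1}>(m+1+\zeta)\eta\ell\ge\Lambda_m+\eta\ell$.
\end{proof}

\subsection{Approximation Ratio}\label{subsec:approx}

\begin{lemma}\label{lem:approx}
The difference between the optimum and the weight of the output equals $\sum_{\mathrm{rounds}}\loss(\Pi)$, and its expectation is at most $\epsilon d$.
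\end{lemma}
\begin{proof}
The losses telescope over the recursion.
By Lemmas~\ref{lem:rounds} and~\ref{lem:stop}, their expected sum is at most $(M+2)\eta Rd=\epsilon d$.
\end{proof}

\subsection{Average Sensitivity}\label{subsec:sensitivity}

The sensitivity of a round is governed by its inverse temperature.
The following lemma, proved in Section~\ref{subsec:key}, bounds the total over all rounds.

\begin{lemma}\label{lem:key}
We have $\E\sum_{\mathrm{rounds}}\ell/\tau_m=O(L^2Dd\,\epsilon^{-1}\ln N)$.
\end{lemma}

Fix $K$-removable sets $Z_1,\dots,Z_n$.
A superscript $i$ refers to the digraph $\Gamma-Z_i$.
We say that a block \emph{survives} $i$ if neither of its end states is in $Z_i$.
By (R), it is then a block of $\Gamma-Z_i$, and its feasible states there are exactly its feasible states outside $Z_i$.
For fixed $(\tau,q,\sigma)$, let $\Delta_i(J)=F(J)-F^i(J)$ if the node $J$ survives $i$, and $\Delta_i(J)=0$ otherwise.
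Induction shows that $\Delta_i(J)\ge0$.

\begin{lemma}\label{lem:deletion}
For every node $J$,
\begin{equation}\label{eq:deltaF}
 \sum_i\Delta_i(J)\le K\ell_J+2K(q+1)U(J)\ln N.
\end{equation}
If $J$ is not a leaf, then
\begin{equation}\label{eq:deltaP}
 \sum_{i\colon J\text{ survives }i}\TV(p_J,p_J^i)\le K\bigl(2/\tau+3(q+1)^2\ln N\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Let $X$ be the canonical walk of $J$.
Put $\mu_i(J)=\E w_i(X)$ and
\[
 \rho(J)=\sum_i\max\{0,\Delta_i(J)-\mu_i(J)\}.
\]
Since $\sum_i\mu_i(J)\le K\ell_J$, it suffices for~\eqref{eq:deltaF} to bound $\rho(J)$.
At a leaf, (R) gives $\rho(J)=0$.

Let $J$ have pivot time $t$, and abbreviate $T=T_t$, $p=p_J$ and
\[
 \Delta_i(u)=\Delta_i(J_u^-)+\Delta_i(J_u^+),\qquad \mu_i(u)=\mu_i(J_u^-)+\mu_i(J_u^+),\qquad g(u)=F(J)-\E[w(X)\mid X_t=u].
\]
We have $g(u)\ge0$ and $\sum_up(u)g(u)\le U(J)\ln N$ by Lemma~\ref{lem:variational}.
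Suppose that $J$ survives $i$.
The definition of $F^i$ gives
\[
 e^{-\Delta_i(J)/T}=\sum_{u\notin Z_i}p(u)e^{-\Delta_i(u)/T}.
\]
For $u\in Z_i$, property (R) gives $F^i(J)\ge\OPT^i(J)\ge\E[w(X)-w_i(X)\mid X_t=u]$, that is, $\Delta_i(J)\le\mu_i(u)+g(u)$.
Hence
\[
 (1+p(Z_i))\,e^{-\Delta_i(J)/T}\ge\sum_{u\notin Z_i}p(u)e^{-\Delta_i(u)/T}+\sum_{u\in Z_i}p(u)e^{-(\mu_i(u)+g(u))/T}.
\]
Apply Jensen's inequality to the right-hand side, take logarithms, and subtract $\mu_i(J)=\sum_up(u)\mu_i(u)$.
This yields
\[
 \Delta_i(J)-\mu_i(J)\le Tp(Z_i)+\sum_{u\notin Z_i}p(u)\bigl(\Delta_i(u)-\mu_i(u)\bigr)+\sum_{u\in Z_i}p(u)g(u).
\]
Every state lies in at most $K$ of the sets, and $T\le U(J)\ln N$.
Summing positive parts over $i$ therefore gives
\[
 \rho(J)\le2KU(J)\ln N+\sum_up(u)\bigl(\rho(J_u^-)+\rho(J_u^+)\bigr).
\]
There are at most $q+1$ levels, and $U(J_u^-)+U(J_u^+)\le U(J)$.
Thus $\rho(J)\le2K(q+1)U(J)\ln N$, which proves~\eqref{eq:deltaF}.

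For~\eqref{eq:deltaP}, note that every $u\notin Z_i$ satisfies
\[
 p_J^i(u)=p(u)e^{(\Delta_i(J)-\Delta_i(u))/T}\ge p(u)\bigl(1-\Delta_i(u)/T\bigr).
\]
Hence $\TV(p,p_J^i)\le p(Z_i)+\sum_up(u)\Delta_i(u)/T$.
By~\eqref{eq:deltaF} for $J_u^-$ and $J_u^+$, the sum over $i$ is at most $K+K\ell_J/T+2K(q+1)U(J)\ln N/T$.
Now use~\eqref{eq:grid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
It remains to bound the sensitivity.
For each $i$, we couple the executions on $\Gamma$ and $\Gamma-Z_i$ from the top down.
In a round common to both, we use the same $\zeta$, $q$ and $\sigma$.
If the indices $m$ and $m^i$ differ, we finish this block independently in the two executions and charge $\ell$.
Otherwise we descend through the nodes, coupling $p_J$ and $p^i_J$ maximally.
If the pivots at $J$ differ, we finish $J$ independently, including all later rounds inside it, and charge $\ell_J$.
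The two output walks differ only inside charged blocks.

Every common round or node occurs in the execution on $\Gamma$ and survives $i$.
So the sum of the earth mover's distances is at most the expectation, over the execution on $\Gamma$, of
\begin{equation}\label{eq:charge}
 \sum_{\mathrm{rounds}}\Bigl(\ell\sum_i\Pr_\zeta[m\ne m^i]+\sum_{J}\ell_J\sum_i\TV(p_J,p_J^i)\Bigr).
\end{equation}
Here $J$ ranges over the non-leaf nodes visited in the round, and each sum over $i$ is restricted to the indices that the relevant block survives.

Consider the first term, in a round on a block $I$.
The indices differ only if some threshold $(k+\zeta)\eta\ell$ with $1\le k\le M$ separates $Y_k$ from $Y_k^i$.
Hence
\[
 \Pr_\zeta[m\ne m^i]\le\sum_{k=1}^M\frac{|Y_k-Y_k^i|}{\eta\ell}.
\]
All temperatures satisfy $\tau\ln N\le2$, so~\eqref{eq:deltaF} and~\eqref{eq:grid} give $\sum_i\Delta_i(I)\le K\ell(1+8(q+1)^2)$.
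Also $\sum_i(\OPT(I)-\OPT^i(I))\le K\ell$ by (R).
Averaging over the horizon and the shift, $\sum_i|Y_k-Y_k^i|=O(KQ^2\ell)$.
The first term is thus $O(KMQ^2\ell/\eta)$.

In the second term, the lengths $\ell_J$ sum to at most $(q+1)\ell$.
The horizon is independent of $m$, and $\E(q+1)^3=O(Q^3)$.
By~\eqref{eq:deltaP}, the expectation of this term given $I$ and $m$ is $O(KQ\ell/\tau_m+KQ^3\ell\ln N)$.

Lemmas~\ref{lem:rounds} and~\ref{lem:key} now bound the expectation of~\eqref{eq:charge} by
\[
 O\Bigl(Kd\Bigl(\frac{M^2Q^2R^2}{\epsilon}+\frac{QL^2D\ln N}{\epsilon}+Q^3R\ln N\Bigr)\Bigr)=O\bigl(Kd\,\epsilon^{-1}L^4D\ln N\bigr),
\]
where we used $Q=O(L^2)$, $QR=O(D)$ and $D=O(\ln N)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{subsec:key}

Put
\[
 \theta=\frac{32D(M+2)\epsilon}{\ln N},\qquad\alpha=\frac1{8(M+2)}.
\]
For a block $J$, an interior time $t$ and a state $u$ feasible at $t$, define
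\[
 \lambda_J(t,u)=\OPT(J)-\OPT(J_u^-)-\OPT(J_u^+),\qquad
 \Phi_t(J)=\ln\sum_u\exp\Bigl(-\frac{\lambda_J(t,u)}{\theta\ell_J}\Bigr).
\]
The numbers $\lambda_J(t,u)$ are nonnegative and one of them is zero, so $0\le\Phi_t(J)\le\ln N$.
The \emph{potential} of $J$ is $\Psi(J)=\sum_t\Phi_t(J)$, summed over its interior times.
For a skeleton $\Pi$ of a block $I$, let $\Psi(\Pi)=\sum_{J\in\Pi}\Psi(J)$ and
\[
 \drop(\Pi)=\Psi(I)-\Psi(\Pi)+\loss(\Pi)/\theta.
\]

\begin{lemma}\label{lem:drop}
Every skeleton has $\drop(\Pi)\ge0$, and $\E\sum_{\mathrm{rounds}}\drop(\Pi)\le2d\ln N$.
\end{lemma}
\begin{proof}
Let $t$ be interior to $J\in\Pi$.
Completing a walk through $J$ by optimal walks in the other blocks shows that $\lambda_I(t,u)\le\lambda_J(t,u)+\loss(\Pi)$.
Since $\ell_J\le\ell_I$, we get $\Phi_t(J)\le\Phi_t(I)+\loss(\Pi)/(\theta\ell_I)$.
Summing over $t$ proves the first claim.
Over the recursion the potentials telescope, and blocks of length one have potential zero.
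By Lemma~\ref{lem:approx}, the expected sum is at most $d\ln N+\epsilon d/\theta\le2d\ln N$.
\end{proof}

Fix a block $I$ of length $\ell\ge2$.
The next two lemmas compare its free energy with the potential before and after a round.

\begin{lemma}\label{lem:above}
For $0\le k\le M+1$, we have $\bar F_k-\OPT(I)\le\tau_k\E[\kappa_q]\,\Psi(I)-(1-\alpha)\Lambda_k$.
\end{lemma}
\begin{proof}
Fix $q$ and $\sigma$.
Let $X$ be the canonical walk at temperature $\tau_k$, and let $\Lambda=\OPT(I)-\E w(X)$.
Since $\lambda_I(t,X_t)\le\OPT(I)-w(X)$, inequality~\eqref{eq:gibbs} with $T=\theta\ell$ gives
\[
 H(X_t\mid X_{\mathrm{anc}(t)})\le H(X_t)\le\Phi_t(I)+\Lambda/(\theta\ell).
\]
By~\eqref{eq:grid}, $U(I)\le2D\tau_k\ell\le\alpha\theta\ell$.
The equality case of Lemma~\ref{lem:variational} therefore gives
\[
 F(I)-\OPT(I)\le\sum_{t\in\cT}T_t\Phi_t(I)-(1-\alpha)\Lambda.
\]
Average over $\sigma$ and $q$, using~\eqref{eq:kappa}.
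\end{proof}

\begin{lemma}\label{lem:below}
Fix a temperature $\tau\ge\tau_0$ and a horizon $q$.
Let $\Pi$ be any skeleton of $I$ whose blocks have length at most $\max\{1,2^{j-q-c}\}$.
Then
\[
 \E_\sigma F(I)-\OPT(I)\ge\tau\kappa_q\Psi(\Pi)-\loss(\Pi).
\]
\end{lemma}
\begin{proof}
Fix $\sigma$.
Times in $\cT$ are at least $2^{j-q}$ apart, so each block of $\Pi$ has at most one of them in its interior.
Let $\cT'$ be the set of $t\in\cT$ that are interior to a block of $\Pi$, and call that block $J(t)$.

We build a random walk $X$ through the end states of all blocks of $\Pi$.
Independently for each $t\in\cT'$, choose $X_t=u$ with probability proportional to $\exp(-\lambda_{J(t)}(t,u)/T_t)$.
Then fill all gaps with optimal walks.
The states $X_t$ with $t\in\cT$ are independent, and
\[
 w(X)=\OPT(I)-\loss(\Pi)-\sum_{t\in\cT'}\lambda_{J(t)}(t,X_t).
\]
Lemma~\ref{lem:variational} and the equality case of~\eqref{eq:gibbs} give
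\[
 F(I)\ge\OPT(I)-\loss(\Pi)+\sum_{t\in\cT'}T_t\ln\sum_u\exp\bigl(-\lambda_{J(t)}(t,u)/T_t\bigr).
\]
We have $\theta/\tau_0=32D(M+2)2^M\le2^{5+7L}\le2^c$.
Hence $T_t\ge\tau_02^{j-q}\ge\theta\ell_{J(t)}$ for $t\in\cT'$, and each logarithm above is at least $\Phi_t(J(t))$.
Average over $\sigma$, using~\eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Condition on the block $I$ of a round and on the chosen index $m$.
We claim that
\begin{equation}\label{eq:round}
 \frac{\ell}{\tau_m}\le\frac{48QL}{\eta}\,\E\drop(\Pi)+\frac{8(M+2)\ell\ln N}{\epsilon},
\end{equation}
where $\Pi$ is the skeleton sampled in the round.
This is clear if $m=M$, so assume that $m<M$.

Let $\Pi_k$ denote a skeleton sampled at temperature $\tau_m$ with horizon $k$ and a fresh random shift.
Then $\Pi$ is distributed as $\Pi_q$ for a random horizon $q$.
Since $q$ is geometric and $c/Q=\alpha/2$, every nonnegative function $f$ satisfies
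\begin{equation}\label{eq:shift}
 \E f(q+c)\le(1-Q^{-1})^{-c}\,\E f(q)\le(1+\alpha)\E f(q).
\end{equation}

The blocks of $\Pi_{q+c}$ are short enough for Lemma~\ref{lem:below} with horizon $q$.
Apply that lemma at temperature $\tau_{m+2}=4\tau_m$, and average over $\Pi_{q+c}$ and $q$.
Comparing the result with Lemma~\ref{lem:above} for $k=m+2$ gives
\begin{equation}\label{eq:compare}
 (1-\alpha)\Lambda_{m+2}-\E\loss(\Pi_{q+c})\le4\tau_m\,\E\bigl[\kappa_q\bigl(\Psi(I)-\Psi(\Pi_{q+c})\bigr)\bigr].
\end{equation}
By~\eqref{eq:shift} and Lemma~\ref{lem:stop}, the left-hand side is at least
\[
 (1-\alpha)(\Lambda_m+\eta\ell)-(1+\alpha)\Lambda_m\ge\bigl(1-\alpha-2\alpha(M+2)\bigr)\eta\ell\ge\eta\ell/2.
\]

We split the expectation on the right-hand side of~\eqref{eq:compare} into two parts.
If $q\le2QL$, then $\kappa_q\le3QL$, and the difference of potentials is at most $\drop(\Pi_{q+c})$.
Drops are nonnegative, so by~\eqref{eq:shift} this part is at most $6QL\,\E\drop(\Pi)$.
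The event $q>2QL$ has probability at most $e^{-2L}\le D^{-2}$.
On it we use $\kappa_q\le D$ and $\Psi(I)\le\ell\ln N$, so this part is at most $\ell\ln N/D$.
Therefore
\[
 \frac{\eta\ell}{2}\le4\tau_m\Bigl(6QL\,\E\drop(\Pi)+\frac{\ell\ln N}{D}\Bigr).
\]
Since $1/(\eta D)\le(M+2)/\epsilon$, this proves~\eqref{eq:round}.

Finally, sum~\eqref{eq:round} over the rounds.
Lemmas~\ref{lem:rounds} and~\ref{lem:drop} give
\[
 \E\sum_{\mathrm{rounds}}\frac{\ell}{\tau_m}\le\bigl(96QL+8\bigr)\frac{(M+2)Rd\ln N}{\epsilon}=O\bigl(L^2Dd\,\epsilon^{-1}\ln N\bigr).\qedhere
\]
\end{proof}

\section{Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}.
The notation of this section is independent of Section~\ref{sec:upper}.
Set
\[
 D=\Bigl\lfloor\frac{\log_2n}{16}\Bigr\rfloor,\qquad k=\Bigl\lfloor\frac{\log_2\nu}{2D}\Bigr\rfloor,\qquad r=\Bigl\lceil\frac{4^Dk}{\delta^2}\Bigr\rceil,\qquad m=2^DkrK,\qquad B=2^Dm.
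\]
The hypotheses give $D,k\ge1$ and $kD^2=\Omega(\log\nu\log n)$.
They also give
\begin{equation}\label{eq:size}
 2B\le16^D\cdot4Kk^2\delta^{-2}\le n^{1/4}\bigl(K\delta^{-1}\log_2\nu\bigr)^2\le n^{1/2}.
\end{equation}

\subsection{Graph Construction}

A \emph{cell} is a tuple $(x,y^1,\dots,y^k)$ of strings in $\{0,1\}^D$, and $x$ is its \emph{position}.
We write $x_{\le j}$ and $x_{<j}$ for prefixes.
The cell $(x,y^1,\dots,y^k)$ precedes $(\tilde x,\tilde y^1,\dots,\tilde y^k)$ if two conditions hold.
First, $x$ is lexicographically smaller than $\tilde x$.
Second, if $j$ is the first index at which $x$ and $\tilde x$ differ, then $y^c_{\le j}=\tilde y^c_{\le j}$ for all $c$.
This relation is transitive: for three increasing positions, the first difference of the outer two is the smaller of the other two first differences.
Distinct cells with the same position are incomparable.

Any functions $\pi^1,\dots,\pi^k$ from binary strings of length less than $D$ to $\{0,1\}$ define a \emph{full chain}.
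It has one cell at each position $x$, given by $y^c_j=\pi^c(x_{<j})$.
Every chain of cells is contained in a full chain, because two comparable cells with the same $x_{<j}$ have the same $y^c_j$.

Replace each cell by a totally ordered set of $m$ \emph{light} vertices of weight $1/B$ and $kr$ \emph{heavy} vertices of weight $1/(2^Dkr)$.
Vertices in different cells inherit the order of the cells.
On a full chain, the light vertices and the heavy vertices each have total weight $1$.
By~\eqref{eq:size}, the number of vertices is at most $2^{kD}\cdot2B\le\nu$.

Index the heavy vertices of each cell by pairs $(c,s)\in[k]\times[r]$.
The \emph{item} $(c,x,y,s)$ is the set of heavy vertices with index $(c,s)$ in the cells that have position $x$ and $y^c=y$.
The $4^Dkr$ items are antichains, and they partition the heavy vertices.
For a set $\cI$ of items, let $G_\cI$ be the graph induced by the light vertices and the items in $\cI$.

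The list of antichains for $G_\cI$ has two parts.
For each position $x$ and each $s\in[m]$, it contains the set of $s$-th light vertices of the cells at position $x$.
It also contains $K$ copies of each item in $\cI$.
The list has at most $B+4^DkrK=2B\le n$ members and covers every vertex at least once and at most $K$ times.
The average sensitivity of an algorithm $\Alg$ on $G_\cI$ is therefore at least
\begin{equation}\label{eq:items}
 \frac{K}{2B}\sum_{e\in\cI}\EM\bigl(\Alg(G_\cI),\Alg(G_{\cI\setminus\{e\}})\bigr).
\end{equation}

\subsection{A Hard Distribution}

A \emph{label} is a triple $\beta=(c,x_{\le j},y_{\le j})$ with $c\in[k]$ and two binary strings of the same length $j\in[D]$.
A cell \emph{matches} $\beta$ if its position starts with $x_{\le j}$ and its string $y^c$ starts with $y_{\le j}$.
Let $\bar\beta$ be the label obtained by flipping the bit $x_j$.
An item $e=(c,x,y,s)$ has the $D$ labels $\beta_j(e)=(c,x_{\le j},y_{\le j})$.

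Let $a=36\delta\le1/4$.
Draw independent variables $\xi_\beta$, uniform on $[-1,1]$.
Given these, put each item $e$ into $\cI$ independently with probability
\[
 p_e=\frac12+\frac aD\sum_{j=1}^D\xi_{\beta_j(e)}\in\Bigl[\frac14,\frac34\Bigr].
\]
For a vertex set $C$, let $f_\beta(C)$ be the total weight of the light vertices of $C$ in cells that match $\beta$, and define
\[
 g(C)=\frac1{kD}\sum_\beta\xi_\beta f_{\bar\beta}(C).
\]

\begin{lemma}\label{lem:correlation}
If $\Alg$ is a $(1-\delta)$-approximation algorithm, then $\E g(\Alg(G_\cI))\ge1/12$.
\end{lemma}
\begin{proof}
Let $P$ be a full chain, viewed as a set of vertices before any item is removed.
For a label of length $j$, the value $f_\beta(P)$ is $2^{-j}$ or $0$, and it does not depend on the bit $x_j$.
Thus $f_{\bar\beta}(P)=f_\beta(P)$.
It follows that the average of $p_e$ over the items meeting $P$ is $\frac12+a\,g(P)$.

We first bound the optimum from below.
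Define $P$ from the top down.
Suppose that the decisions along the prefix $x_{<j}$ have produced $y^c_{<j}$.
Choose $\pi^c(x_{<j})$ to be the bit $b$ that maximizes $\xi_{(c,\;x_{<j}0,\;y^c_{<j}b)}$.
The selected variable is the maximum of two fresh uniform variables, so it has mean $1/3$.
The variable $\xi_{(c,\;x_{<j}1,\;y^c_{<j}b)}$ has mean $0$.
Hence $\E g(P)=1/6$.
Since $P$ depends only on $\xi$, we get $\E\OPT(G_\cI)\ge\frac32+\frac a6$.

Next we bound the weight of an arbitrary chain.
For each $(c,x,y)$, consider the absolute difference between the fraction of the $r$ items $(c,x,y,s)$ that lie in $\cI$ and their common probability $p_e$.
Let $\gamma$ be the largest of these $4^Dk$ differences.
Each has second moment at most $1/(4r)$, so $\E\gamma\le(4^Dk/(4r))^{1/2}\le\delta$.

Let $C$ be a chain of $G_\cI$ and let $P\supseteq C$ be a full chain.
Let $z$ be the weight of the light vertices in $P\setminus C$.
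Every cell matches exactly $kD$ labels, so $g(P)\le g(C)+z$.
Therefore
\[
 w(C)\le(1-z)+\tfrac12+a\,g(P)+\gamma\le\tfrac32+a\,g(C)+\gamma.
\]
The optimum is at most $2$, so $\E w(\Alg(G_\cI))\ge\frac32+\frac a6-2\delta$.
Combining the last two inequalities gives $\E g(\Alg(G_\cI))\ge\frac16-\frac{3\delta}a=\frac1{12}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\varphi_\beta(\cI)$ be the expectation of $f_{\bar\beta}(\Alg(G_\cI))$ over the randomness of the algorithm.
The function $\psi_\beta(\xi)=\E[\varphi_\beta(\cI)\mid\xi]$ is a polynomial in $\xi$.
Integration by parts on $[-1,1]$ gives
\[
 \E[\xi_\beta\varphi_\beta(\cI)]=\E\Bigl[\frac{1-\xi_\beta^2}{2}\cdot\frac{\partial\psi_\beta}{\partial\xi_\beta}\Bigr]\le\frac12\,\E\Bigl|\frac{\partial\psi_\beta}{\partial\xi_\beta}\Bigr|.
\]
Differentiating the product measure (the Margulis--Russo formula), we have
\[
 \frac{\partial\psi_\beta}{\partial\xi_\beta}=\frac aD\sum_{e\text{ with label }\beta}\frac1{p_e}\,\E\Bigl[\mathbf 1_{e\in\cI}\bigl(\varphi_\beta(\cI)-\varphi_\beta(\cI\setminus\{e\})\bigr)\Bigm|\xi\Bigr].
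\]
Use $p_e\ge1/4$, sum over $\beta$, and apply Lemma~\ref{lem:correlation}.
This gives
\begin{equation}\label{eq:influence}
 \frac{kD}{12}\le\frac{2a}{D}\,\E\sum_{e\in\cI}\sum_{j=1}^D\bigl|\varphi_{\beta_j(e)}(\cI)-\varphi_{\beta_j(e)}(\cI\setminus\{e\})\bigr|.
\end{equation}

Fix an item $e$ with position $x$.
A cell matching $\overline{\beta_j(e)}$ has a position that first differs from $x$ at index $j$.
The $D$ sets of cells matching $\overline{\beta_1(e)},\dots,\overline{\beta_D(e)}$ are thus pairwise disjoint.
For any vertex sets $C$ and $C'$, it follows that
\[
 \sum_{j=1}^D\bigl|f_{\overline{\beta_j(e)}}(C)-f_{\overline{\beta_j(e)}}(C')\bigr|\le\frac{|C\triangle C'|}{B}.
\]
Applying this to an optimal coupling bounds the inner sum in~\eqref{eq:influence} by $\EM(\Alg(G_\cI),\Alg(G_{\cI\setminus\{e\}}))/B$.
Consequently,
\[
 \E\sum_{e\in\cI}\EM\bigl(\Alg(G_\cI),\Alg(G_{\cI\setminus\{e\}})\bigr)\ge\frac{kD^2B}{24a}.
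\]
Some set $\cI$ attains at least this expectation.
By~\eqref{eq:items}, the average sensitivity on $G_\cI$ is at least
\[
 \frac{KkD^2}{1728\,\delta}=\Omega(K\delta^{-1}\log\nu\log n).
\]
This completes the proof.\qed

\section{Applications}\label{sec:applications}

We use the reductions in Sections~3 and~4 of~\cite{KY22}, with the notions of average sensitivity defined there.
Each turns an input with $n$ elements into a weighted transitive DAG and sets $S_1,\dots,S_n$.
Chains map onto feasible solutions of the same value, and this map expands symmetric differences by at most a constant factor.
Deleting the $i$-th element corresponds to deleting $S_i$.
The parameters are as follows.
\begin{center}
\begin{tabular}{llll}
\hline
Problem & $|V|$ at most & $h$ at most & $K$\\
\hline
Longest increasing subsequence & $n$ & $n$ & $1$\\
Interval scheduling & $n$ & $n$ & $1$\\
Longest palindromic subsequence & $n^2$ & $n$ & $2$\\
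Longest common subsequence of $k$ strings & $n^k$ & $n/k$ & $k$\\
RNA folding & $n^{O(\log n)}$ & $n/2$ & $O(\log n)$\\
\hline
\end{tabular}
\end{center}
For the longest common subsequence, $n$ is the total length of the strings.

\begin{corollary}
For any $\delta\in(0,1)$, there are $(1-\delta)$-approximation algorithms with the following average sensitivities.
\begin{itemize}
\item $O(\delta^{-1}\log^2n\,(\log\log n)^4)$, in polynomial time, for the longest increasing subsequence, interval scheduling and longest palindromic subsequence problems.
\item $O(k\delta^{-1}\log^2n\,(\log\log n)^4)$, in time $n^{O(k)}$, for the longest common subsequence of $k$ strings.
\item $O(\delta^{-1}\log^4n\,(\log\log n)^4)$, in quasi-polynomial time, for RNA folding.
\end{itemize}
\end{corollary}
\begin{proof}
Substitute the parameters into Theorem~\ref{thm:upper}.
For RNA folding the sets $S_i$ are not antichains, which the theorem permits.
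That reduction also samples a parameter uniformly from $[\log n,2\log n]$, and the properties above hold for each fixed value of it.
For inputs of lengths $n$ and $n-1$, the parameter can be coupled to agree with probability $1-O(1/n)$.
This adds $O(1)$ to the average sensitivity.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AA20} A.~R. Asadi and E.~Abbe. Maximum multiscale entropy and neural network regularization. arXiv:2006.14614, 2020.
\bibitem{ENRS00} G.~Even, J.~Naor, S.~Rao, and B.~Schieber. Divide-and-conquer approximation algorithms via spreading metrics. \emph{Journal of the ACM}, 47(4):585--616, 2000.
\bibitem{FHY26} N.~Fleming, M.~Hopkins, and Y.~Yoshida. Sensitivity and locality lower bounds via low-soundness label cover. arXiv:2604.02582, 2026.
\bibitem{FY24} N.~Fleming and Y.~Yoshida. Sensitivity lower bounds for approximation algorithms. arXiv:2411.02744, 2024.
\bibitem{GKY25} T.~Gima, S.~Kumabe, and Y.~Yoshida. Courcelle's theorem for Lipschitz continuity. arXiv:2506.21118, 2025.
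\bibitem{GNRS04} A.~Gupta, I.~Newman, Y.~Rabinovich, and A.~Sinclair. Cuts, trees and $\ell_1$-embeddings of graphs. \emph{Combinatorica}, 24(2):233--269, 2004.
\bibitem{KY22} S.~Kumabe and Y.~Yoshida. Average sensitivity of dynamic programming. In \emph{SODA}, 2022.
\bibitem{KY22k} S.~Kumabe and Y.~Yoshida. Average sensitivity of the knapsack problem. In \emph{ESA}, 2022.
\bibitem{KY23} S.~Kumabe and Y.~Yoshida. Lipschitz continuous algorithms for graph problems. In \emph{FOCS}, 2023. arXiv:2211.04674.
\bibitem{MT07} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. In \emph{FOCS}, 2007.
\bibitem{Sey95} P.~D. Seymour. Packing directed circuits fractionally. \emph{Combinatorica}, 15(2):281--288, 1995.
\bibitem{VY21} N.~Varma and Y.~Yoshida. Average sensitivity of graph algorithms. In \emph{SODA}, 2021. arXiv:1904.03248.
\end{thebibliography}

\end{document}
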